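# Spectral conditions for rigidity in the plane: a counterexample and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Cioabă, Dewar and Gu gives three eigenvalue conditions under which a graph should contain $k$ edge-disjoint spanning rigid subgraphs. It cannot be proved at full strength, because it is false for every $k$. We give counterexamples and a short proof of the corrected theorem, in which each numerator is raised by one. We also give a short proof, at full strength, of their condition $\mu_2>2+\frac{2k-1}{\delta-1}$. For $k=1$ we show that this condition even implies global rigidity.

## 1. Background and results

Graphs are finite and simple, and $k$ is a positive integer. *Rigid* means generically rigid in the plane. We write $\delta(G)$ for the minimum degree and $\mu_2(G)$ for the second smallest Laplacian eigenvalue. A *$k$-packing* is a family of $k$ edge-disjoint spanning rigid subgraphs.

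Lovász and Yemini [11] proved that 6-connected graphs are rigid. Jordán [8] proved that $6k$-connected graphs have a $k$-packing. Cheriyan, Durand de Gevigney and Szigeti [1] showed that it suffices for $G-Z$ to be $(6k-2k|Z|)$-edge-connected for every $Z$. The main theorem of Cioabă, Dewar and Gu is a spectral analogue.

**Statement A** ([2, Theorem 1.1]). *If $\delta(G)\ge 6k$ and*
$$\mu_2(G-Z)>\frac{6k-2k|Z|-1}{\delta(G-Z)+1}\qquad\text{for all } Z\subset V(G),\ |Z|\le 2,$$
*then $G$ has a $k$-packing.*

The proof in [2] combines a partition theorem of Gu [6] with an eigenvalue inequality of Liu, Hong, Gu and Lai [10]. Statement A is quoted as a theorem in [3] and, in 2026, in [12]. I know of no other proof and of no earlier correction.

**Theorem 1.** *Statement A is false for every $k\ge1$. It remains false if the numerators for $|Z|\le1$ are replaced by arbitrarily large constants.*

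The error comes from the partition theorem, which is also false (Section 6). All the sufficient conditions for rigidity in [2] depend on it, so they need new proofs. We prove the following.

**Theorem 2.** *If $\delta(G)\ge 6k$ and*
$$\mu_2(G-Z)\ge\frac{6k-2k|Z|}{\delta(G-Z)+1}\qquad\text{for all } Z\subset V(G),\ |Z|\le 2,$$
*then $G$ has a $k$-packing. If these eigenvalue inequalities are all strict, then $G-e$ has a $k$-packing for every edge $e$.*

**Theorem 3.** *If $\delta=\delta(G)\ge 6k$ and $\mu_2(G)>2+\frac{2k-1}{\delta-1}$, then $G$ has a $k$-packing, and so does $G-e$ for every edge $e$.*

These theorems settle all six results stated in the introduction of [2].

| Result in [2] | Status |
|---|---|
| Theorem 1.1 and Corollary 1.3 | False, and corrected by Theorem 2 |
| Corollaries 1.2 and 1.4 (packing, rigidity) | True as stated, by Theorem 3 |
| Theorem 1.5 (redundant rigidity) | True as stated, by Theorem 2 with $k=1$ |
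| Corollary 1.6 (global rigidity) | True, with $2+\frac2{\delta-1}$ improved to $2+\frac1{\delta-1}$ (Corollary 5) |

By Theorem 1, the numerator $2k$ for $|Z|=2$ in Theorem 2 is the least possible integer. Also, for $k\ge2$ the hypotheses of Statement A imply those of Theorem 2 with $k-1$ in place of $k$. So the number of edge-disjoint spanning rigid subgraphs that they guarantee is exactly $k-1$.

**Method and credit.** The counting in Section 2 follows [1], and the argument about tight sets is the standard one behind the rank formula of [11]. Unlike [2], we let each block have its own set of deleted vertices. The new step in Theorem 2 is to bound the deficiency of a block by $6k$ times its share of the vertices. Summing these bounds finishes the proof. The summation in Theorem 3 adapts an idea from [10], also used in [2].

One test vector supplies every eigenvalue estimate for Theorems 2 and 3. We need neither the partition theorem, nor the inequality of [10], nor Fiedler's vertex-deletion inequality, nor the case analysis of [2].

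**Results used.** Let $G=(V,E)$ have $n\ge3$ vertices. An edge set is *sparse* if it has at most $2|X|-3$ edges inside each $X\subseteq V$ with $|X|\ge2$. Besides the Rayleigh principle, Theorems 1–3 use only two classical facts.

* The sparse sets are the independent sets of a matroid on $E$. A spanning subgraph is rigid if and only if it contains a sparse set of size $2n-3$ [9, 11].
* In a matroid on $E$ with rank function $r$, the largest union of $k$ independent sets has size $\min_{F\subseteq E}\bigl(|E\setminus F|+k\,r(F)\bigr)$ [5].

## 2. A counting lemma

Write $e(S,T)$ for the number of edges between disjoint vertex sets $S$ and $T$. For disjoint $A,B\subseteq V$, put
$$d(A,B)=e\bigl(A,\,V\setminus(A\cup B)\bigr),\qquad \operatorname{def}(A,B)=6k-2k|B|-d(A,B).$$
Call $(A,B)$ *weak* if $A\ne\emptyset$, $A\cup B\neq V$, and its *deficiency* $\operatorname{def}(A,B)$ is positive. This forces $|B|\le2$. A *system* is a family of weak pairs $(A_i,B_i)$ such that $A_j\cap(A_i\cup B_i)=\emptyset$ whenever $i\ne j$.

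**Lemma 4.** *If every system has total deficiency at most $6k$, then $G$ has a $k$-packing. If every system has total deficiency less than $6k$, then $G-e$ has a $k$-packing for every edge $e$.*

*Proof.* Let $F\subseteq E$ have rank $r(F)<2n-3$, and put $\varphi=|E\setminus F|+k\,r(F)$. By the two facts above, it suffices to show that $\varphi\ge k(2n-3)$. For the second assertion it suffices to show strict inequality, since deleting an edge outside $F$ lowers $\varphi$ by one.

Take a maximal sparse set $J\subseteq F$, and let $i(X)$ count the edges of $J$ inside $X$. Call $X$ *tight* if $i(X)=2|X|-3$. The set $V$ is not tight, and by maximality every edge of $F$ lies inside a tight set. If $X,Y$ are tight and $|X\cap Y|\ge2$, then
$$i(X\cup Y)\ge i(X)+i(Y)-i(X\cap Y)\ge2|X\cup Y|-3,$$
so $X\cup Y$ is tight. Hence distinct maximal tight sets share at most one vertex.

The *blocks* are the maximal tight sets of size at least three, together with a singleton for each vertex that these sets do not cover. Let $\beta$ be the number of edges of $G$ that lie inside no block. If such an edge is in $F$, then its two ends form a tight set, so it is in $J$. Since $r(F)=|J|$ and $k\ge1$,
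$$\varphi\ge\beta+k\sum_{X\text{ block}}(2|X|-3).$$

For a block $X$, let $B_X$ be the set of its vertices that lie in another block, and let $A_X=X\setminus B_X$. Every vertex lies in exactly one $A_X$ or in at least two sets $B_X$. An edge from $A_X$ to $V\setminus X$ lies inside no block. Therefore
$$\sum_X\bigl(2|A_X|+|B_X|\bigr)\ge2n,\qquad 2\beta\ge\sum_X d(A_X,B_X).$$
Substituting $2|X|-3=(2|A_X|+|B_X|)-(3-|B_X|)$ gives
$$2\varphi\ge4kn-\sum_X\operatorname{def}(A_X,B_X).$$

A block of positive deficiency has $A_X\ne\emptyset$: either $|X|\ge3>|B_X|$, or $X$ is a singleton and $B_X=\emptyset$. So the pairs of positive deficiency form a system. Hence $2\varphi\ge4kn-6k$, with strict inequality under the second hypothesis. ∎

## 3. Three standard estimates

Suppose that $\delta(G)\ge6k$. Then every weak pair satisfies
$$|A|\ge\delta(G-B)+1. \tag{1}$$
Indeed, let $h=\delta(G-B)$. If $|A|\le h$, then $d(A,B)\ge|A|(h+1-|A|)\ge h\ge6k-|B|$, so the pair is not weak.

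Next, let $S,T$ be disjoint nonempty vertex sets of a graph $H$, of sizes $s,t$. Write $\partial S$ for the number of edges of $H$ leaving $S$. The vector $\mathbf 1_S/s-\mathbf 1_T/t$ has sum zero, so the Rayleigh principle gives
$$\mu_2(H)\Bigl(\frac1s+\frac1t\Bigr)\le\frac{\partial S}{s^2}+\frac{\partial T}{t^2}+\frac{2e(S,T)}{st}.$$
When $T$ is the complement of $S$, this reads
$$\partial S\ge\mu_2(H)\,|S|\Bigl(1-\frac{|S|}{|V(H)|}\Bigr). \tag{2}$$
For general $T$, the inequality $\frac2{st}\le\frac1{s^2}+\frac1{t^2}$ gives
$$e(S,T)\ge\min\bigl\{\mu_2(H)|S|-\partial S,\ \ \mu_2(H)|T|-\partial T\bigr\}. \tag{3}$$

## 4. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Let $(A,B)$ be weak and put $b=|B|$. Apply (2) in $G-B$, and then use (1) and the hypothesis:
$$d(A,B)\ge\mu_2(G-B)\,|A|\Bigl(1-\frac{|A|}{n-b}\Bigr)\ge2k(3-b)\Bigl(1-\frac{|A|}{n-b}\Bigr).$$
Hence
$$\operatorname{def}(A,B)\le2k\,\frac{3-b}{n-b}\,|A|\le6k\,\frac{|A|}{n}.$$
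The sets $A_i$ of a system are disjoint, so its total deficiency is at most $6k$. Strict hypotheses make this bound strict, because $|A|<n-b$. Apply Lemma 4. ∎

**Proof of Theorem 3.** Put $\mu=\mu_2(G)$. Let $(A,B)$ be weak and put $b=|B|$. By (1), $|A|\ge\delta-1\ge2k$, so
$$(\mu-b)|A|>(2-b)\,2k+(2k-1)=6k-2kb-1.$$
In $G$ we have $\partial A\le b|A|+d(A,B)$, and therefore
$$\mu|A|-\partial A>\operatorname{def}(A,B)-1.$$

In a nonempty system, let $(A_1,B_1)$ have the largest deficiency. By (3) and integrality, $e(A_1,A_j)\ge\operatorname{def}(A_j,B_j)$ for every $j\ne1$. These sets $A_j$ are disjoint and avoid $A_1\cup B_1$. Thus
$$\sum_j\operatorname{def}(A_j,B_j)\le\operatorname{def}(A_1,B_1)+d(A_1,B_1)=6k-2k|B_1|,$$
and Lemma 4 gives a $k$-packing.

For the assertion about $G-e$, it remains to see that $B_1\neq\emptyset$. Otherwise $(V\setminus A_1,\emptyset)$ is also weak, so both $A_1$ and its complement have at least $\delta+1$ vertices by (1). Then (2) gives $\partial A_1\ge\mu(\delta+1)/2>6k$, a contradiction. ∎

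**Corollary 5.** *If $\delta=\delta(G)\ge6$ and $\mu_2(G)>2+\frac1{\delta-1}$, then $G$ is globally rigid in the plane.*

*Proof.* Suppose that $|Z|\le2$ and that $S,T$ are the vertex sets of distinct components of $G-Z$. In $G$ we have $\partial S\le2|S|$, $\partial T\le2|T|$ and $e(S,T)=0$, contradicting (3). So $G$ is 3-connected. By Theorem 3, $G-e$ is rigid for every edge $e$. Every graph with these two properties is globally rigid [4, 7]. ∎

## 5. The counterexample: proof of Theorem 1

Fix $k$, put $t=6k+2$, and let $m$ be large. Take disjoint sets $I_1,\dots,I_t$ of size $m$, and $t$ further vertices $z_1,\dots,z_t$, called *pins*. Indices are taken modulo $t$. The graph $G$ has the following edges.

* Each set $X_i=I_i\cup\{z_i,z_{i+1}\}$ is a clique.
* For $1\le i\le t/2$, there are $2k-1$ edges, called *links*, between $I_i$ and $I_{i+t/2}$.

For $k=1$ this is a ring of eight cliques, with four extra edges joining opposite cliques. We have $n=t(m+1)$ and $\delta(G)\ge m+1\ge6k$.

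**There is no $k$-packing.** A sparse set has at most $2(m+2)-3=2m+1$ edges in each $X_i$. So a union of $k$ sparse sets has size at most
$$kt(2m+1)+(2k-1)\frac t2=2kn-\frac t2=k(2n-3)-1.$$

**The eigenvalue conditions hold.** Let $|Z|\le2$ and $\mu=\mu_2(G-Z)$. Since $\delta(G-Z)+1\ge m$, it suffices to prove the following for large $m$.

* (a) If $Z$ contains at most one pin, then $\mu\ge1/(4t^2)$.
* (b) If $Z$ consists of two pins, then $\mu>(2k-1)/m$.

The bound in (a) eventually exceeds $C/m$ for any constant $C$. This also gives the second sentence of Theorem 1.

Take an eigenvector $f$ with
$$\sum_v f(v)=0,\qquad\sum_v f(v)^2=1,\qquad\sum_{uv\in E(G-Z)}(f(u)-f(v))^2=\mu.$$
The cliques $X_i\setminus Z$ are edge-disjoint and have at least $m$ vertices each. Let $W_i$ be the contribution of the $i$-th clique to the last sum. For distinct $u,v$ in that clique, the edge $uv$ and the paths of length two from $u$ to $v$ give
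$$W_i\ge\Bigl(1+\frac{m-2}2\Bigr)(f(u)-f(v))^2=\frac m2\,(f(u)-f(v))^2.$$

A *chain* is a union of consecutive cliques $X_i\setminus Z$, each meeting the next. Two vertices of a chain are joined by a path with at most one edge from each clique. Since $\sum_iW_i\le\mu$, the Cauchy–Schwarz inequality gives
$$|f(u)-f(v)|\le\varepsilon:=\sqrt{2t\mu/m}\qquad\text{for $u,v$ in the same chain.} \tag{4}$$
Note that $n\varepsilon^2\le4t^2\mu$.

*Proof of (a).* One chain covers $G-Z$. Since $f$ has mean zero, (4) gives $|f|\le\varepsilon$ everywhere. Thus $1\le n\varepsilon^2\le4t^2\mu$.

*Proof of (b).* The vertices of $G-Z$ split into two chains $P$ and $Q$. They contain $j$ and $t-j$ of the sets $I_i$ respectively, where we may assume $1\le j\le t/2$. Their sizes satisfy $p\le j(m+1)$ and $q\le(t-j)(m+1)$. Let $f_P$ and $f_Q$ be the means of $f$ on the two chains.

Since $j\le t/2$, the chain $P$ contains no two opposite sets $I_i$. So exactly $(2k-1)j$ links join $P$ to $Q$, and one of them, $uv$, has $(f(u)-f(v))^2\le\mu/((2k-1)j)$. By (4),
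$$|f_P-f_Q|\le\sqrt{\frac{\mu}{(2k-1)j}}+2\varepsilon.$$
Since $pf_P+qf_Q=0$, we also have
$$1=\sum_{v\in P}(f(v)-f_P)^2+\sum_{v\in Q}(f(v)-f_Q)^2+\frac{pq}{p+q}(f_P-f_Q)^2.$$
The two sums total at most $n\varepsilon^2$, and $pq/(p+q)$ is increasing in $p$ and $q$. Hence $\mu>0$ and
$$\frac1\mu\le4t^2+(m+1)\frac{j(t-j)}t\left(\frac1{\sqrt{(2k-1)j}}+\sqrt{\frac{8t}m}\right)^2. \tag{5}$$
As $m\to\infty$, the right side is $\bigl(1-\frac jt+o(1)\bigr)\frac m{2k-1}$. Since $t$ is fixed and $1\le j\le t/2$, it is less than $m/(2k-1)$ for all large $m$. This proves (b). ∎

For an explicit example, take $k=1$ and $m=10^5$. Then (a) gives $\mu\ge1/256>5/m$, and the right side of (5) is at most $256+\frac78(m+1)(1+16/\sqrt m)^2<0.97\,m$.

## 6. Where the published proof fails

For $k=1$, the partition theorem ([6], quoted as [2, Theorem 2.3]) asserts that $G$ is rigid if
$$e_{G-Z}(\pi)\ge(3-|Z|)\,n_0'+2n_0-3-n_Z(\pi) \tag{6}$$
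for every $Z\subset V$ and every partition $\pi$ of $V\setminus Z$. Here $\pi$ has $n_0$ singleton parts and $n_0'$ other parts, $e_{G-Z}(\pi)$ counts the edges between different parts, and $n_Z(\pi)$ counts the edges between $Z$ and the singleton parts.

The proof in the arXiv version of [6] takes, in our notation, $Z=\bigcup_XB_X$. In its lower bound for $|E\setminus F|$, it then replaces $3-|Z|$ by $3-|B_X|$, which can be larger.

The assertion itself is false. Take the ring of Section 5 with four cliques, $m\ge7$, and no links. Its rank is at most $4(2m+1)=2n-4$, so it is not rigid. Yet it satisfies (6).

* If $|Z|\ge3$, counting degrees of singleton parts gives $e_{G-Z}(\pi)\ge3n_0-n_Z(\pi)/2$, which implies (6).
* If $|Z|\le2$ and $G-Z$ is connected, then it is 6-edge-connected. So $e_{G-Z}(\pi)\ge3(n_0+n_0'-1)$, which implies (6).
* Otherwise $|Z|=2$, and $G-Z$ has two components, both 6-edge-connected. So $e_{G-Z}(\pi)\ge3n_0+3\max\{n_0'-2,0\}$, which again implies (6).

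Lemma 4 avoids this problem by keeping the sets $B_X$ separate.

## References

1. J. Cheriyan, O. Durand de Gevigney and Z. Szigeti, Packing of rigid spanning subgraphs and spanning trees, *J. Combin. Theory Ser. B* 105 (2014); arXiv:1201.3727.
2. S. M. Cioabă, S. Dewar and X. Gu, Spectral conditions for graph rigidity in the Euclidean plane, *Discrete Math.* 344 (2021), 112527; arXiv:2001.06934.
3. S. M. Cioabă, A. Ostuni, D. Park, S. Potluri, T. Wakhare and W. Wong, Extremal graphs for a spectral inequality on edge-disjoint spanning trees, arXiv:2104.01665.
4. R. Connelly, Generic global rigidity, *Discrete Comput. Geom.* 33 (2005), 549–563.
5. J. Edmonds, Matroid partition, in *Mathematics of the Decision Sciences, Part 1*, AMS, 1968, 335–345.
6. X. Gu, Spanning rigid subgraph packing and sparse subgraph covering, *SIAM J. Discrete Math.* 32 (2018); arXiv:1405.0247.
7. B. Jackson and T. Jordán, Connected rigidity matroids and unique realizations of graphs, *J. Combin. Theory Ser. B* 94 (2005), 1–29.
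8. T. Jordán, On the existence of $k$ edge-disjoint 2-connected spanning subgraphs, *J. Combin. Theory Ser. B* 95 (2005), 257–262.
9. G. Laman, On graphs and rigidity of plane skeletal structures, *J. Engrg. Math.* 4 (1970), 331–340.
10. Q. Liu, Y. Hong, X. Gu and H.-J. Lai, Note on edge-disjoint spanning trees and eigenvalues, *Linear Algebra Appl.* 458 (2014), 128–133.
11. L. Lovász and Y. Yemini, On generic rigidity in the plane, *SIAM J. Algebraic Discrete Methods* 3 (1982), 91–98.
12. X. Tang and W. Zhang, Spectral radius and edge-disjoint connected factors of graphs, arXiv:2605.23737.
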